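\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{de}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}

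\begin{document}
\title{On the interior motive of certain Shimura varieties: Picard varieties with integral coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the weights of the boundary motives of Kuga--Sato families over a Picard variety, with coefficients in a ring of integers in which only $6$ and the bad primes are inverted. They are given by Lie algebra cohomology modulo $\ell$. This yields Hecke-equivariant interior motives with integral coefficients, and identifies the primes at which a regular highest weight no longer implies weight avoidance.
\end{abstract}

\tableofcontents

\section{Introduction}

A hermitian space of dimension three over a CM field $E$ of degree $2g$, with signature $(2,1)$ at all infinite places, defines a non-compact Shimura variety $S$ of dimension $2g$, called a Picard variety. It carries an abelian scheme $A$, whose fibre powers $A^r$ are the Kuga--Sato families.

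Wildeshaus \cite{Wil08} showed how to extract a canonical Chow motive, the interior motive, from a direct factor $M_{gm}(A^r)^e$. His construction applies when the first term of the exact triangle
$$\partial M_{gm}(A^r)^e\rightarrow M_{gm}(A^r)^e\rightarrow M^c_{gm}(A^r)^e\rightarrow\partial M_{gm}(A^r)^e[1]$$
is without weights $-1$ and $0$.

Clo\^itre \cite[theorem 3.6]{Clo} verified this when $e$ cuts out an irreducible representation of regular highest weight; the case $g=1$ is in \cite{Wil14}. There are similar theorems for Hilbert--Blumenthal varieties \cite{Wil09} and Siegel threefolds \cite{Wil17}, and Cavicchi \cite{Cav} found an exact criterion for Hilbert--Siegel varieties of genus two. In these works the coefficients form a $\Q$-algebra, and the weights are read from a realization which does not see torsion. The formalism of \cite{Wil08} allows integral coefficients. To our knowledge this has only been used for modular curves, in \cite{Wil08} itself, where Scholl's compactification gives the result in level $n$ over $\Z[1/(2n\cdot r!)]$.

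We determine all the weights of $\partial M_{gm}(A^r)^e$ integrally. Let $\OO$ be the ring of integers of the Galois closure of $E$, and let $N$ be the product of $6$ and of the primes which are bad for $E$, the lattice or the level. Our main result, theorem \ref{main}, holds over $\OO[1/N]$ and its localizations and completions. It gives a necessary and sufficient condition for any given weight to occur, in terms of the cohomology of a nilpotent Lie algebra over the residue fields and of congruences between units. No factorial depending on $r$ or $g$ is inverted. Writing $(x_i,y_i)_{1\leq i\leq g}$ for the coordinates of a highest weight $\lambda$ in the fundamental weights, we draw the following consequences.
\begin{itemize}
\item Invert the $(x_i+y_i+1)!$, so that $e$ can cut out a lattice in the irreducible representation. Then weights $-1$ and $0$ are avoided if and only if an explicit ideal $\fc_\lambda$ is inverted too. This ideal is non-zero as soon as $\lambda$ is regular at one place, so Clo\^itre's theorem follows on tensoring with $\Q$. For Picard surfaces and regular $\lambda$ we have $\fc_\lambda=\OO$.
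\item For a fixed prime $\ell\nmid N$ and arbitrarily large $\lambda$, the natural coefficients are tilting modules. The interior motive exists if $\lambda$ is sufficiently regular modulo $\ell$. For surfaces and $\lambda$ far from the walls, our congruence condition is equivalent to weight avoidance.
\item Regularity of $\lambda$ does not imply weight avoidance integrally, even at primes which are large compared with $\lambda$.
\end{itemize}
We construct nothing at the primes dividing $N$, nor when $\lambda$ is singular at every place. In the latter case, and at primes dividing a principal level, we show that the forbidden weights do occur.

The proof has three steps. We decompose the motives of abelian schemes with an action of $\OO_E$ after inverting $N$ only. We express the boundary motive as the homotopy fixed points of a discrete group acting on the motive of a torus torsor; this step follows the pattern of the degeneration theorems of Pink \cite{Pin92} and Burgos--Wildeshaus \cite{BW}. Finally we compute the weight complex, which retains the weights of torsion classes as in Gillet--Soul\'e \cite{GS}.

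Section 2 describes the boundary of the Kuga--Sato families. Section 3 proves the main result and its consequences. Section 4 applies them to systems of Hecke eigenvalues.

\medskip
\textbf{Notations:} For a field $k$ of characteristic zero and a torsion-free ring $R$, $DM_{gm}(k)_R$ is Voevodsky's category. It carries Bondarko's weight structure \cite{Bon10}, whose heart is the category $CHM(k)_R$ of Chow motives; the shift $[1]$ raises weights by one. An object $M$ is without weights $m,\dots,n$ if there is an exact triangle $M'\to M\to M''$ with $M'$ of weights $<m$ and $M''$ of weights $>n$. We say that weight $n$ \emph{occurs} in $M$ if $M$ is not without weight $n$.

For a noetherian $k$-scheme $X$ of finite dimension, $DM(X)_R$ is the stable $\infty$-category of modules over motivic cohomology with coefficients in $R$. It satisfies localization, homotopy invariance, smooth and proper base change, and continuity \cite{CD15,CD}. For $f:X\to S'$ we put $h(X/S')=f_*\one$ and $h(X)=h(X/k)$, and we write $\LL=\one(-1)[-2]$. For $X$ smooth, $h(X)$, $h_c(X)$ and $\partial h(X)=\mathrm{cone}(h_c(X)\to h(X))$ are the duals of $M_{gm}(X)$, $M^c_{gm}(X)$ and $\partial M_{gm}(X)$. Homotopy fixed points under a group $\Gamma$ are written $(-)^{h\Gamma}$.

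\section{Picard varieties}

Let $F$ be the maximal totally real subfield of $E$, let $I_E$ be the set of complex embeddings of $E$, and let $\{\sigma_1,\dots,\sigma_g\}$ be a CM type. Let $V$ be a hermitian $E$-space of dimension three and of signature $(2,1)$ everywhere, and $L\subset V$ an integral $\OO_E$-lattice. Let $G$ be the group of similitudes of $V$ with rational multiplier, and $K\subset G(\Af)$ an open compact subgroup which stabilizes $\hat L$ and is neat in the sense of \cite{Pin}. As in \cite{Clo}, these data define the smooth variety $S$ over the reflex field $k\subset\C$, and the abelian scheme $A\to S$ of relative dimension $3g$ with its action of $\OO_E$. The variety $A^r$ is the mixed Shimura variety of $V^r\rtimes G$ of level $\hat L^r\rtimes K$.

\begin{de}
We fix a positive multiple $N$ of $6\,\mathrm{disc}(E)$ such that, for every prime $\ell\nmid N$, the lattice $L\otimes\Z_\ell$ is self-dual and $K=K^\ell K_\ell$ with $K_\ell$ its stabilizer. From now on, $R$ is a Dedekind domain containing $\OO[1/N]$ whose residue fields $\kappa$ at maximal ideals are finite.
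\end{de}

For each $\ell\nmid N$, the scheme $A$ has a polarization of degree prime to $\ell$ whose Rosati involution induces complex conjugation on $\OO_E$. We have $\OO_E\otimes R=R^{I_E}$ and $G_\kappa\simeq GL_3^g\times\mathbb G_m$. Let $T_m$ be the diagonal torus and $\fn$ the Lie algebra of strictly upper triangular matrices in $G_\kappa$. For a character $\mu=((a_i,b_i,c_i)_i,d)$ of $T_m$ and $u\in\OO_F^\times$ we put
$$m_i(\mu)=a_i-c_i,\qquad |\mu|=\sum_im_i(\mu),\qquad u^\mu=\prod_i\sigma_i(u)^{m_i(\mu)}.$$

We recall the boundary data from \cite[section 2]{Clo}. Let $V''$ be an isotropic line, $V'$ its orthogonal, and $Q$ its stabilizer, which is a Borel subgroup. Let $W$ be the unipotent radical of $Q$ and $U$ the centre of $W$. The group of the boundary component is $P=W\rtimes T_1$, where $T_1$ consists of the matrices $\diag(z\bar z,z,1)$ with $z\bar z$ rational. For $V^r\rtimes G$ the corresponding groups are
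$$Q_r=V^r\rtimes Q,\qquad P_r=(V')^r\rtimes P,\qquad U_r=(V'')^r\times U.$$

Let $\gamma$ run through representatives of the finite set $Q(\Q)P(\Af)\backslash G(\Af)/K$. Put $K_\gamma=\gamma K\gamma^{-1}$, $L_\gamma=V\cap\gamma\hat L$ and $K_r=\hat L_\gamma^r\rtimes K_\gamma$. Let $L''\subset L'$ be the intersections of $L_\gamma$ with $V''\subset V'$, and let $\Gamma_U\subset\Gamma_W\subset\Gamma_Q$ be those of $K_\gamma$ with $U(\Q)\subset W(\Q)\subset Q(\Q)$. Put
$$\Lambda=L_\gamma/L',\qquad H_\gamma=\Gamma_Q/\Gamma_W,\qquad\Delta_r=\big(Q_r(\Q)\cap P_r(\Af)K_r\big)/P_r(\Q).$$
The group $\Delta_r$ acts on the tower
$$Y_r\longrightarrow B_r\longrightarrow Z$$
of canonical models over $k$ attached to $P_r$, $P_r/U_r$ and $T_1$, with the levels induced by $K_r$.

\begin{prop}\label{groups}
We have $\Delta_r=\Lambda^r\rtimes\Delta_0$ with $\Delta_0\simeq\Z^{g-1}$. The stabilizer of any point of $Z(\C)$ is $\Lambda^r\rtimes H_\gamma$. The group $H_\gamma$ consists of the matrices $\diag(u,1,u^{-1})$, where $u$ runs through a torsion-free subgroup of finite index of $\OO_F^\times$ on which $N_{F/\Q}$ is trivial.
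\end{prop}
\begin{proof}
The action on $V/V'$ identifies $Q_r(\Q)/P_r(\Q)$ with $(V/V')^r\rtimes E^\times$, and $\Delta_r$ is the intersection of this group with the image of $K_r\cap Q_r(\Af)$. So $\Delta_r=\Lambda^r\rtimes\Delta_0$ with $\Delta_0$ of finite index in $\OO_E^\times$. It is torsion-free by neatness.

The class of $p\cdot y\in Q(\Q)$, with $p\in P(\Af)$ and $y\in K_\gamma$, acts on the finite abelian group $Z(\C)$ as translation by $p$. By strong approximation for $W$, this translation is trivial exactly when $py\in P(\Q)\Gamma_Q$.

For $\diag(u,t,\bar u^{-1})$ in the image of $\Gamma_Q$, the units $t$ and $u/\bar u$ have absolute value one everywhere. They are roots of unity, hence trivial by neatness. Likewise $N_{F/\Q}(u)=\pm1$ equals $1$. In particular $\Gamma_Q\cap P(\Q)=\Gamma_W$, so $H_\gamma$ embeds in $\Delta_0$, with finite index.
\end{proof}

Thus $u\in H_\gamma$ acts on a vector of weight $\mu$ by $u^\mu$. Let $\mathcal M_r$ be the monoid $(\OO_E\setminus\{0\})^r\rtimes\mathfrak S_r$. It acts on $A^r$ by isogenies, and it acts compatibly on $\Lambda^r$ and on $Y_r\to B_r$ over $Z$, commuting with $\Delta_0$. We need the following results of Pink.

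\begin{prop}\label{pink}
(a) The components of $Z$ are copies of $\Spec k'$, for an abelian extension $k'/k$. We have $B_r=B_0\times_ZA_\gamma^r$, where $B_0$ is a torsor under an abelian $Z$-scheme and $A_\gamma$ is an abelian $Z$-scheme with an action of $\OO_E$. The map $Y_r\to B_r$ is a torsor under a split torus.

(b) Above the base point of $Z(\C)$, the fundamental groups of $Y_r$, of the torus and of $A_\gamma$ are $(L')^r\rtimes\Gamma_W$, $(L'')^r\times\Gamma_U$ and $L'/L''$. The outer action of $\Lambda^r\rtimes H_\gamma$ is conjugation in $L_\gamma^r\rtimes\Gamma_Q$. The other fibres are obtained by replacing $\gamma$ with $p\gamma$, $p\in P(\Af)$.

(c) A smooth projective admissible cone decomposition defines a compactification of $A^r$ over $k$. For each $\gamma$ it also defines a $\Delta_r$-equivariant torus embedding $Y_r\subset\bigcup_\tau Y_\tau$ over $B_r$, where the cones $\tau$, with the origin removed, form a locally finite decomposition of an open convex cone $\Omega$. Let $\mathfrak Y_\gamma$ be the completion of this embedding along its boundary. After a suitable refinement, the map from $\coprod_\gamma\mathfrak Y_\gamma$ to the completion of the compactification along its boundary identifies the latter with $\coprod_\gamma\mathfrak Y_\gamma/\Delta_r$, and $\mathfrak Y_\gamma\to\mathfrak Y_\gamma/\Delta_r$ is a $\Delta_r$-torsor for the Zariski topology. This is compatible with refinements and with the action of $\mathcal M_r$.
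\end{prop}
\begin{proof}
For (a) and (b), see \cite[chapters 3 and 11]{Pin}. Statement (c) holds analytically by \cite[chapters 6, 7 and 9]{Pin}; compare \cite[section 3]{Pin92}. Infinitesimal neighbourhoods of finite unions of boundary components are proper, so the map of formal completions is algebraic. It is defined over $k$ because this is true along every stratum, by \cite[12.4]{Pin}. We refine so that no two distinct non-zero faces of a cone are equivalent. Since $\Delta_r$ acts freely on the non-zero cones, the boundary of each $Y_\tau$ is then disjoint from its non-trivial translates. This gives the Zariski local triviality.
\end{proof}

Commutators make $\fw=\Gamma_W/\Gamma_U\oplus\Gamma_U$ a graded Lie ring. It acts on $\gr L'=L''\oplus L'/L''$ and on $\gr L_\gamma=\gr L'\oplus\Lambda$.

\begin{prop}\label{good}
Let $\kappa$ have characteristic $\ell$. The action of $\fw\otimes\kappa$ and of $Q/W$ on $\gr L_\gamma\otimes\kappa$ is isomorphic to that of $\fn$ and of $T_m$ on $L_\kappa$. Moreover there is a finite \'etale $Z$-morphism $c:B_0\to A_\gamma$ of degree prime to $\ell$ which is $T_1$-equivariant on homology.
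\end{prop}
\begin{proof}
The self-dual lattice $L_\gamma\otimes\Z_\ell$ has a basis adapted to $L''\subset L'$ in which the hermitian form is antidiagonal with unit entries. In this basis the closure of $\Gamma_W$ is the group of all integral upper unipotent unitary matrices, by strong approximation. This gives the first claim. It also shows that $\Gamma_W/\Gamma_U\to\Hom_{\OO_E}(\Lambda,L'/L'')$ is bijective after tensoring with $\Z_\ell$.

On each component of $Z$, choose $v\in\Lambda$ generating $\Lambda\otimes\Z_\ell$ over $\OO_E\otimes\Z_\ell$. Using its action on $B_1=B_0\times_ZA_\gamma$, put $c(b)=\mathrm{pr}_2(v\cdot(b,0))$. On homology, $c$ is evaluation at $v$ up to sign.
\end{proof}

\section{The interior motive}

Let $e$ be an idempotent of $h(A^r/S)$. It acts on $h_c(A^r)$, $h(A^r)$, $\partial h(A^r)$ and on their duals. The following is \cite[proposition 2.2 and theorem 2.4]{Wil08}, which hold for any weight structure.

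\begin{theo}\label{wild}
Suppose that $\partial M_{gm}(A^r)^e$ is without weights $-1$ and $0$, with filtration $C_{\leq-2}\to\partial M_{gm}(A^r)^e\to C_{\geq1}$. Then $M_{gm}(A^r)^e\to M^c_{gm}(A^r)^e$ factors canonically through an object $\Gr_0$ of $CHM(k)_R$, the interior motive, and there are exact triangles
$$C_{\leq-2}\to M_{gm}(A^r)^e\to\Gr_0,\qquad C_{\geq1}\to\Gr_0\to M^c_{gm}(A^r)^e.$$
The endomorphism rings of $M_{gm}(A^r)^e$ and of $M_{gm}^c(A^r)^e$ act on $\Gr_0$.
\end{theo}

Our first task is to produce idempotents over $R$. The decomposition of Deninger--Murre \cite{DM} is rational, and the integral Fourier theory of \cite{HHL} inverts a factorial which grows with $g$. We use instead a nilpotence statement in the spirit of Bloch's theorem on Pontryagin products. The use of symmetric powers of a curve in its proof goes back to Voevodsky \cite{Voe} and Voisin.

\begin{prop}\label{nil}
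Let $X$ be an abelian scheme of relative dimension $d$ over a smooth $k$-scheme $S'$, and $\delta:X\times_{S'}X\to X$ the map $(x,y)\mapsto y-x$. If $z\in CH^d(X)\otimes R$ has degree zero on the fibres, then $\delta^*z$ is a nilpotent endomorphism of $h(X/S')$.
\end{prop}
\begin{proof}
Suppose first that the base is a field of characteristic zero. We must show that a Pontryagin power of $z$ vanishes. Choose a smooth geometrically connected curve $C\subset X$ through $0$ and the support of $z$. Let $\alpha:C\times C^{(n-1)}\to C^{(n)}$ be the addition map of symmetric powers, and put $\xi_n=\alpha_*(z\times C^{(n-1)})$. Then $\alpha^*\xi_n=z\times C^{(n-1)}+C\times\xi_{n-1}$, so the projection formula gives
$$\xi_n^n=\alpha_*(z\times\xi_{n-1}^{n-1}).$$
By induction, the image of $\xi_n^n$ under the sum map $C^{(n)}\to X$ is the $n$-th Pontryagin power of $z$. For large $n$, $C^{(n)}$ is a projective bundle over the Jacobian of $C$. The class $\xi_n$ has degree zero on its fibres, so it comes from the Jacobian, and $\xi_n^n=0$.

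In general, this case and continuity show that every closed subscheme of $S'$ has a dense open subset over which $\delta^*z$ is nilpotent. By localization, an endomorphism which vanishes over an open set and over its complement has square zero. Noetherian induction concludes.
\end{proof}

For $j=(j_\sigma)\in\mathbb N^{I_E}$ and $a\in\OO_E$, put $a^j=\prod_\sigma\sigma(a)^{j_\sigma}$. The characters $a\mapsto a^j$ of $(\OO_E/\ell)^\times$ with all $j_\sigma\leq3$ are pairwise distinct in $\kappa$. Indeed, on a factor $\mathbb F_{\ell^f}^\times$ the $j_\sigma$ are the $\ell$-adic digits of the exponent, which is less than $\ell^f-1$ since $\ell\geq5$. By independence of characters and Nakayama's lemma, the map
\begin{equation}\label{onto}
R[\OO_E\setminus\{0\}]\longrightarrow\prod_{j\in\{0,1,2,3\}^{I_E}}R,\qquad[a]\longmapsto(a^j)_j
\end{equation}
is surjective.

\begin{prop}\label{dec}
Let $X/S'$ be as above, with $S'$ connected, $d=tg$, $t\leq3$, and an action of $\OO_E$. Suppose that for every $\ell\nmid N$ it has a polarization of degree prime to $\ell$ inducing complex conjugation on $\OO_E$. Then
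$$h(X/S')=\bigoplus_{j\in\{0,\dots,t\}^{I_E}}h_j,$$
where $[a]^*$ acts on $h_j$ by $a^j$ for all $a\in\OO_E$. The projectors $\pi_j$ are $R$-linear combinations of the $[a]^*$, $a\neq0$.
\end{prop}
\begin{proof}
For such a polarization $\phi$, let $\mathcal P(a)\in CH^1(X\times_{S'}X)$ be the pull-back of the Poincar\'e class by $1\times\phi[a]$. It is additive in $a$, so we may evaluate it at the idempotents of $R^{I_E}$ and obtain classes $\mathcal P_\sigma$. They are biadditive, they satisfy $(1\times[a])^*\mathcal P_\sigma=\sigma(a)\mathcal P_\sigma$, and exchanging the factors turns $\mathcal P_\sigma$ into $\mathcal P_{\bar\sigma}$. Let $\theta_i$ be the restriction of $\mathcal P_{\sigma_i}$ to the diagonal. Then $[a]^*\theta_i=\sigma_i(a)\bar\sigma_i(a)\theta_i$ and
\begin{equation}\label{cube}
\delta^*\theta_i=\mathrm{pr}_1^*\theta_i+\mathrm{pr}_2^*\theta_i-\mathcal P_{\sigma_i}-\mathcal P_{\bar\sigma_i}.
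\end{equation}

In the cohomology of a fibre, $\theta_i$ is up to sign the component of the Riemann form in $H^1_{\sigma_i}\otimes H^1_{\bar\sigma_i}$. Hence $\prod_i\theta_i^t$ has degree $\pm(t!)^g\sqrt{\deg\phi}$. As $\phi$ varies these numbers generate the unit ideal of $R$. So an $R$-linear combination $\theta$ of the classes $\prod_i\theta_i^t$ has degree one. Proposition \ref{nil}, applied to the difference between $\theta$ and the zero section, shows that $\Theta=\delta^*\theta$ is an automorphism of $h(X/S')$.

Expanding with \eqref{cube} gives $\Theta=\sum_j\Theta_j$, with $0\leq j_\sigma\leq t$ and
$$[a]^*\circ\Theta_j=(1\times[a])^*\Theta_j=a^j\Theta_j.$$
Put $\pi_j=\Theta_j\Theta^{-1}$. Then $\sum\pi_j=1$ and $[a]^*\pi_j=a^j\pi_j$. By the surjectivity of \eqref{onto}, the $\pi_j$ are combinations of the $[a]^*$ and are orthogonal idempotents.
\end{proof}

\begin{prop}\label{cm}
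Let $R$ be local, and let $X$ be an abelian variety of dimension $g$ with an action of $\OO_E$ over a finite extension $k'$ of $k$. There are $\otimes$-invertible Chow motives $\cL_\sigma$ over $k'$, with realizations $H^1_\sigma$, such that
$$h(X/k')\simeq\bigotimes_{\sigma\in I_E}(\one\oplus\cL_\sigma),\qquad\cL_\sigma\otimes\cL_{\bar\sigma}\simeq\LL.$$
\end{prop}
\begin{proof}
Take a polarization over $k'$ inducing complex conjugation. For $\ell\nmid N$ the Tate module is free of rank one over the unramified algebra $\OO_E\otimes\Z_\ell$. So a multiple of the polarization by a totally positive element of $F$ has degree prime to $\ell$. Proposition \ref{dec} applies with $t=1$, and since $R$ is local we may take for $\theta$ a unit times $\prod_i\theta_i$. Note that $\pi_0=[0]^*$, so $h_0=\one$.

The cup product $\cup$ and the coproduct $m^*$ commute with the $[a]^*$, so they respect the grading by $j$. Let $j,j'$ have disjoint supports. Comparing coefficients in $\cup\circ([a]^*\otimes[b]^*)\circ m^*=[a+b]^*$ shows that the composite
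$$h_{j+j'}\xrightarrow{m^*}h_j\otimes h_{j'}\xrightarrow{\cup}h_{j+j'}$$
is the identity. To compute the other composite, use that $m^*$ is multiplicative. As the supports are disjoint, only the components $h_j\to h_j\otimes h_0$ and $h_{j'}\to h_0\otimes h_{j'}$ of $m^*$ contribute, and these are identities. Thus $h_j\otimes h_{j'}\simeq h_{j+j'}$. This gives the first formula, $\cL_\sigma$ being the summand on which $[a]^*=\sigma(a)$.

For $j=(1,\dots,1)$ the correspondence $\Theta_j=\mathrm{pr}_2^*\theta$ factors through $\theta:\LL^g\to h_j$. This map is therefore split surjective. It is split injective since $\theta$ has degree one. So the tensor product of the maps $\theta_i:\LL\to\cL_{\sigma_i}\otimes\cL_{\bar\sigma_i}$ is an isomorphism. It follows that the $\cL_\sigma$ are invertible, and then that each $\theta_i$ is an isomorphism.
\end{proof}

\begin{de}
An idempotent $e$ of $h(A^r/S)$ is admissible if it is given by an element of $R[\mathcal M_r]$, again denoted $e$, whose image in the cohomology $(\bigwedge^\bullet L_R^\vee)^{\otimes r}$ of a fibre is contained in $(L_R^\vee)^{\otimes r}$. This image is a representation of $G_R$. We denote it by $L_e$, as well as the associated local system on $S(\C)$.
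\end{de}

Up to powers of the multiplier, $L_R^\vee$ is the sum of the standard representations of the $g$ factors $GL_3$ and of their duals. By proposition \ref{dec}, each of these summands is of the form $L_e$. So is every representation obtained from them by tensor products and idempotents in group algebras of symmetric groups. In particular we get all powers of the determinants. We ignore powers of the multiplier, since twisting by $\LL$ does not change weights.

We now compute the boundary motive.

\begin{theo}\label{bdry}
There is an isomorphism in $DM_{gm}(k)_R$, commuting with each element of $\mathcal M_r$,
$$\partial h(A^r)\simeq\bigoplus_\gamma h(Y_r)^{h\Delta_r}.$$
\end{theo}
\begin{proof}
Let $X$ be a noetherian $k$-scheme of finite dimension, $i:D\to X$ a closed subset and $j$ the inclusion of its complement. Define $\partial(X,D)$ as the push-out of
$$h(D)\longleftarrow h(X)\longrightarrow h(X\setminus D).$$
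It is contravariant for morphisms of pairs $f:(X',D')\to(X,D)$ with $f^{-1}D=D'$. By localization, it is the direct image on $\Spec k$ of $i^*j_*\one$. For a compactification of $A^r$ it is $\partial h(A^r)$.

For an affine formal scheme $\Spf\mathcal B$ with ideal of definition $I$, consider $\partial(\Spec\mathcal B,V(I))$. This is a presheaf for adic morphisms; let $\partial$ denote the associated Zariski sheaf. We claim that $\partial(X,D)=\partial(\hat X)$ if $X$ is of finite type and $\hat X$ is its completion along $D$. We may assume $X$ affine. For any affine open $\Spf\mathcal B\subset\hat X$, the morphism $\Spec\mathcal B\to X$ is regular, by excellence. By Popescu's theorem it is a cofiltered limit of smooth affine morphisms. By continuity and smooth base change, pull-back along it commutes with $j_*$. So the presheaf on $\hat X$ is that of sections of $i^*j_*\one$, which is already a sheaf. This proves the claim.

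Proposition \ref{pink}(c) and Zariski descent now give $\partial h(A^r)=\bigoplus_\gamma\partial(\mathfrak Y_\gamma)^{h\Delta_r}$. It remains to show that the natural $\Delta_r$-equivariant map $h(Y_r)\to\partial(\mathfrak Y_\gamma)$ is an isomorphism. By descent again, its target is the limit of the $\partial(Y_\tau,Y_\tau\setminus Y_r)$ over the ordered set of non-zero cones $\tau$. A cocharacter in the relative interior of $\tau$ extends to an action of the monoid $\mathbb A^1$, which contracts both $Y_\tau$ and $Y_\tau\setminus Y_r$ onto the closed stratum. Hence $h(Y_\tau)\simeq h(Y_\tau\setminus Y_r)$, that is, $h(Y_r)\simeq\partial(Y_\tau,Y_\tau\setminus Y_r)$. The diagram is therefore constant. The nerve of its index set triangulates $\Omega/\mathbb R_{>0}$, which is contractible, so the limit is $h(Y_r)$.

All these maps are natural for morphisms of cone decompositions. This gives the independence of the decomposition and the compatibility with $\mathcal M_r$. Finally, the classifying spaces of $\Lambda^r$ and $\Delta_0$ are compact tori, so the homotopy fixed points are finite limits.
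\end{proof}

We need a way to detect weights in the presence of torsion. For $M\in DM_{gm}(k)_R$, choose a finite weight filtration $\cdots\to M_{\leq n-1}\to M_{\leq n}\to\cdots$ with cones $M_n[n]$. The Chow motives $M_n$ and the connecting maps $d:M_n\to M_{n-1}$ form the weight complex. By \cite{Sos}, it underlies an exact functor of stable $\infty$-categories with values in bounded complexes up to homotopy. So any additive functor $\omega$ from Chow motives to $\kappa$-vector spaces extends to an exact functor $M\mapsto\omega M=\omega(M_\bullet)$ with values in the derived category of $\kappa$.

We call $\omega$ a \emph{test functor} if it is $R$-linear, has finite-dimensional values, and kills the morphisms which are homologically trivial, that is, zero on Betti cohomology with coefficients in $R$. The next proposition is a variant of results of Bondarko \cite{Bon24}.

\begin{prop}\label{detect}
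(a) $M$ is without weight $n$ if and only if the identity of $M_n$ is of the form $d\eta+\eta'd$. This condition is local on $\Spec R$, and it implies $H_n(\omega M)=0$ for every additive $\omega$.

(b) If $M$ is without weight $n$ and without weight $n+1$, it is without weights $n,n+1$.

(c) Let $R$ be local, and suppose that the homologically trivial endomorphisms of $M_n$ are nilpotent. If weight $n$ occurs in $M$, then $H_n(\omega M)\neq0$ for some test functor $\omega$.
\end{prop}
\begin{proof}
(a) The condition is invariant under homotopy equivalence, and an object without weight $n$ has a weight complex with $M_n=0$. Conversely, suppose $1=d\eta+\eta'd$. The two terms are complementary idempotents, with images $M'$ and $M''$. The map $M_{n+1}\to M'$ is split surjective and $M''\to M_{n-1}$ is split injective. Let $X$ be the fibre of $M_{\leq n}\to M'[n]$. It is the cone of a split injection $M''[n-1]\to M_{\leq n-1}$, so it has weights $<n$. The cone of $X\to M$ is the fibre of a split surjection $M/M_{\leq n}\to M'[n+1]$, so it has weights $>n$. The condition is local because morphisms of Chow motives commute with localization of $R$.

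(b) Let $X\to M$ and $X'\to M$ be the lower parts of filtrations avoiding $n$ and $n+1$ respectively. By orthogonality, each factors through the other, and $X'\to X\to X'$ is the identity. So $X'$ has weights $<n$.

(c) Let $\overline{\Hom}$ denote morphisms modulo homological equivalence; these are finite $R$-modules. Put $M_\oplus=\bigoplus M_i$ and $\mathcal R=\overline{\Hom}(M_\oplus,M_\oplus)$, with Jacobson radical $\mathcal J$. Then
$$\omega=\overline{\Hom}(M_\oplus,-)\otimes_{\mathcal R}\mathcal R/\mathcal J$$
is a test functor. Suppose $H_n(\omega M)=0$. As $\mathcal R/\mathcal J$ is semisimple, there are $\eta,\eta'$ such that $v=d\eta+\eta'd$ is the identity of $M_n$ modulo $\mathcal J$. So $v$ is invertible in the finite $R$-algebra $\overline{\Hom}(M_n,M_n)$. Hence $f(v)$ is homologically trivial for a polynomial $f$ over $R$ with $f(0)=1$. A power of $f$ kills $v$, so $1\in vR[v]$. The endomorphisms of the form $d\eta+\eta'd$ form an $R$-module stable under products. By (a), $M$ is without weight $n$.
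\end{proof}

\begin{prop}\label{koszul}
Let $Y\to B$ be a torsor under a split torus with character group $\Xi$, where $B$ is smooth and projective. Then $\omega h(Y)$ is obtained by applying $\omega$ to the Koszul complex of $c_1:\Xi\to CH^1(B)$, whose term of degree $j$ is $\bigwedge^j\Xi\otimes h(B)\otimes\LL^j$. This is an isomorphism of functors of the torsor with values in the derived $\infty$-category.
\end{prop}
\begin{proof}
The motive $h(Y/B)$ is the tensor product, over a basis of $\Xi$, of the cones of $c_1:\LL\to\one$. So it has an increasing filtration with graded pieces $\bigwedge^j\Xi\otimes\LL^j[j]$ and with the Koszul differentials as connecting maps. Over $B$ we have $\Hom(\LL^i,\LL^j[*])=0$ for $i<j$. Hence the filtration is functorial, up to a contractible space of choices. The maps induced on graded pieces are matrices with entries in $R$, and the Betti realization shows that they are the expected ones.

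After direct image and application of $\omega$, the $j$-th graded piece lies in homological degree $j$. Filtered objects with this property form an ordinary category, namely that of chain complexes. This gives the functoriality.
\end{proof}

Consider a fibre of $Y_r\to B_r$ over $Z(\C)$. The Chern classes of a torus bundle give the commutator pairing of its fundamental group. By proposition \ref{pink}(b), the Betti realization over $\kappa$ of the Koszul complex is thus the Chevalley--Eilenberg complex
$$\mathcal D_r=C^\bullet\big(\fw\ltimes(\gr L')^r,\kappa\big).$$
An element $v\in\Lambda^r$ acts on this Lie algebra by $(X,y)\mapsto(X,y-Xv)$.

The complex $\mathcal D_r$ is graded by the characters $\chi$ of $T_1$, and $\Lambda^r\rtimes H_\gamma$ and $\mathcal M_r$ preserve this grading. Define $\deg\chi$ by $\chi(\diag(t^2,t,1))=t^{-\deg\chi}$. The part of the Koszul term of degree $j$ which comes from $H^i(B_r)$ has $\deg\chi=i+2j$ and cochain degree $i+j$. Hence
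\begin{equation}\label{index}
\text{degree in the weight complex}=\deg\chi-\text{cochain degree}.
\end{equation}
For a vector of weight $\mu$ in $C^\bullet(\fn,(L_\kappa^\vee)^{\otimes r})$ we have $\deg(\mu|_{T_1})=r-|\mu|$, since $\diag(t^2,t,1)=t\cdot\diag(t,1,t^{-1})$.

\begin{prop}\label{alg}
There is a morphism of complexes
$$\iota:C^\bullet\big(\fn,(L_\kappa^\vee)^{\otimes r}\big)[-r]\longrightarrow R\Gamma(\Lambda^r,\mathcal D_r),$$
equivariant for $T_1$, $H_\gamma$ and $\mathcal M_r$, such that every admissible $e$ acts nilpotently on the cohomology of its cone.
\end{prop}
\begin{proof}
We use the identifications of proposition \ref{good} and put $\mathcal C=C^\bullet(\fn,\kappa)$. For $r=1$, compute the target with the bar resolution and consider
$$\mathcal C\otimes(\gr L')^\vee\ \oplus\ \mathcal C\otimes\Hom(\Lambda,\kappa)\ \subset\ C^0(\Lambda,\mathcal D_1)\oplus C^1(\Lambda,\mathcal D_1).$$
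The elements of the second summand are group cocycles. The group coboundary of $\varphi\in(\gr L')^\vee$ sends $v$ to the linear form $X\mapsto\pm\varphi(Xv)$, which is additive in $v$. Up to sign, this is the component in $\fn^\vee\otimes\Lambda^\vee$ of the Chevalley--Eilenberg differential of $\varphi$, viewed in $(\gr L_\gamma)^\vee$. So we have found a subcomplex isomorphic to $C^\bullet(\fn,L_\kappa^\vee)[-1]$. For general $r$, take the $r$-th tensor power of this map over $\mathcal C$, and compute the target with the $r$-th tensor power of the bar resolution. The equivariance holds by construction.

Filter both sides by the degree in $\mathcal C$. On the graded pieces, the Lie algebra differential vanishes and $\Lambda^r$ acts trivially. As $H^\bullet(\Lambda,\kappa)=\bigwedge^\bullet\Hom(\Lambda,\kappa)$, the map induced on their cohomology is the inclusion
$$\mathcal C\otimes(L_\kappa^\vee)^{\otimes r}\subset\mathcal C\otimes\Big(\bigwedge\nolimits^\bullet L_\kappa^\vee\Big)^{\otimes r}.$$
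By admissibility, $e$ kills its cokernel. The filtration is finite, and the claim follows.
\end{proof}

We come to the main result.

\begin{theo}\label{main}
Let $e$ be admissible. Weight $n$ occurs in $\partial M_{gm}(A^r)^e\in DM_{gm}(k)_R$ if and only if there are a residue field $\kappa$ of $R$, an element $\gamma$, an integer $q$ and a $T_m$-weight $\mu$ of $H^q(\fn,L_e\otimes\kappa)$ such that
$$u^\mu=1\ \text{ in }\kappa\ \text{ for all }u\in H_\gamma,\qquad\text{and}\qquad0\leq n-|\mu|-q\leq g-1.$$
If this happens neither for $n=-1$ nor for $n=0$, the interior motive exists in $CHM(k)_R$.
\end{theo}
\begin{proof}
The last sentence follows from the first, by proposition \ref{detect}(b) and theorem \ref{wild}. By proposition \ref{detect}(a) we may assume $R$ local. By theorem \ref{bdry} and duality, we may fix $\gamma$ and ask whether weight $-n$ occurs in
$$M=(\mathcal N^{h\Delta_0})^e,\qquad\text{where }\mathcal N=h(Y_r)^{h\Lambda^r}.$$
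The element $e\in R[\mathcal M_r]$ acts on $\mathcal N$, perhaps not as an idempotent. For a finite-dimensional space on which $e$ acts, we write $(-)^e$ for the largest stable subspace on which $e$ is invertible. This is an exact functor. We also use the following fact: for a character $\psi$ of $\Z^{g-1}$ with values in a field, $H^p(\Z^{g-1},\psi)$ is non-zero exactly when $\psi=1$ and $0\leq p\leq g-1$.

\smallskip
\emph{The condition is sufficient.} Let $\omega_B$ be Betti cohomology with coefficients in $\kappa$. By proposition \ref{koszul}, $\omega_Bh(Y_r)$ is the sum over $Z(\C)$ of the complexes $\mathcal D_r$. Apply Shapiro's lemma with proposition \ref{groups}, and then proposition \ref{alg}. We find that $\omega_BM$ has the cohomology of a sum of copies of $R\Gamma(H_\gamma,C^\bullet(\fn,L_e\otimes\kappa))[-r]$, one for each orbit of $\Delta_0$ in $Z(\C)$, regraded by \eqref{index}. Decomposing under $T_m$, we see that $H_{-n}(\omega_BM)$ is a sum of at least one copy of
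\begin{equation}\label{betti}
\bigoplus_{|\mu|+p+q=n}H^p(H_\gamma,\kappa(\mu))\otimes H^q(\fn,L_e\otimes\kappa)_\mu.
\end{equation}
If the condition holds for $\gamma$, this is non-zero, and weight $-n$ occurs by proposition \ref{detect}(a).

\smallskip
\emph{The Chow motives involved.} We work over a component $\Spec k'$ of $Z$. The map $c$ of proposition \ref{good} induces an isomorphism $h(A_\gamma/k')\simeq h(B_0/k')$. By transfer, it suffices to check this after an extension of degree prime to $\ell$. We may thus assume that $c^{-1}(0)$ has a rational point, so that $c$ is an isogeny. Choose an isogeny $c'$ with $cc'=[a]$ and $a\in\Z$ prime to $\ell$. Then $c'^*$ is split injective, as $\deg c'$ is invertible, and $c'^*c^*=[a]^*$ is invertible by proposition \ref{dec}. So $c'^*$ and $c^*$ are isomorphisms.

The character group of $T_1$ is generated by the characters of the $H^1_\sigma(A_\gamma)$. The only relations say that the sum of those for $\sigma$ and $\bar\sigma$ does not depend on $\sigma$. By proposition \ref{cm}, tensor products of the $\cL_\sigma^{\pm1}$ therefore give an invertible motive $\cL_\chi$ for every character $\chi$. Each term of the Koszul complex of $Y_r\to B_r$ is a sum of motives $\cL_\chi$, and this decomposition realizes to the grading by $T_1$.

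A homologically trivial endomorphism of a sum of $s$ invertible motives has vanishing $s$-th power. Indeed, a product of $s$ matrix entries contains a homologically trivial endomorphism of one summand. This is zero, because the endomorphism ring of an invertible motive is $R$.

Let $\Ind$ be the direct image from $k'$ to $k$. By adjunction, base change to $k'$ is injective on morphisms between induced motives. As $k'/k$ is Galois, it turns $\Ind\cL_\chi$ into a sum of invertible motives. So homologically trivial endomorphisms are nilpotent on all direct factors of sums of motives $\Ind\cL_\chi$. Now $M$ lies in the thick subcategory generated by these motives. By \cite[theorem 4.3.2 and proposition 5.2.2]{Bon10}, it has a weight complex whose terms are such direct factors. Hence proposition \ref{detect}(c) applies to $M$.

\smallskip
\emph{The condition is necessary.} Suppose that weight $-n$ occurs in $M$. Then $H_{-n}(\omega M)\neq0$ for a test functor $\omega$. A morphism between sums of motives $\cL_\chi$ whose realization preserves the grading is homologically equivalent to a matrix with entries in $R$. This applies to the Koszul differentials and to the actions of $\Lambda^r\rtimes H_\gamma$ and $\mathcal M_r$. Compatibly with these actions, each component of $Z$ thus contributes
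$$\bigoplus_\chi(\mathcal D_r)_\chi\otimes\omega(\Ind\cL_\chi)$$
to $\omega h(Y_r)$, with trivial action on the second factors. By proposition \ref{alg} and \eqref{index}, it contributes
\begin{equation}\label{test}
\bigoplus_{|\mu|+q=i}H^q(\fn,L_e\otimes\kappa)_\mu\otimes\omega(\Ind\cL_{\mu|_{T_1}})
\end{equation}
to the $H_\gamma$-module $H_{-i}(\omega\mathcal N)^e$. Consider the spectral sequence
$$H^p\big(\Delta_0,H_{-i}(\omega\mathcal N)^e\big)\Longrightarrow H_{-i-p}(\omega M).$$
Some term with $i+p=n$ is non-zero. Then $0\leq p\leq g-1$, and the trivial character of $\Delta_0$ is a constituent of $H_{-i}(\omega\mathcal N)^e$. Restricting to $H_\gamma$, we find in \eqref{test} a non-zero term with $u^\mu=1$ for all $u\in H_\gamma$. This is the condition.
\end{proof}

\begin{rem}
The level has to be inverted. Let $R$ be local, and replace $K_\ell$ by a proper principal congruence subgroup. The proof of sufficiency remains valid with $\fw\otimes\kappa$ in place of $\fn$, and this Lie algebra now acts trivially on $L_e\otimes\kappa$. If $L_e\neq0$, it has a weight $\mu$ with all $m_i(\mu)=0$, as every irreducible representation of $GL_3^g$ in characteristic zero does. Taking $q=0$, we see that weight $0$ always occurs.
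\end{rem}

We now make the theorem explicit for irreducible representations. Let $\lambda=((a_i,b_i,c_i)_i,d)$ be dominant, and put
$$x_i=a_i-b_i,\qquad y_i=b_i-c_i,\qquad s=\max_i(x_i+y_i+1).$$
Suppose that $s!$ is invertible in $R$. For one factor $GL_3$, the representation $\mathrm{Sym}^{x+y}\otimes\mathrm{Sym}^y$ is cut out by symmetrizers. Its constituents in characteristic zero correspond to the partitions $(x+y+j,y-j)$, $0\leq j\leq y$. The sum of all transpositions acts on them by scalars, and the $j$-th scalar exceeds the $0$-th by $j(x+j+1)$. This is a unit for $j>0$, so the projector onto the constituent $j=0$ is defined over $R$. Taking tensor products over $i$ and with determinants, we get an admissible idempotent $e_\lambda$, for a suitable $r$. Up to a power of the multiplier, $L_{e_\lambda}$ is a lattice in the irreducible representation $V_\lambda$.

For $w\in\mathfrak S_3^g$, put $w\cdot\lambda=w(\lambda+\rho)-\rho$ and $n(w)=|w\cdot\lambda|+l(w)$, where $\rho$ is the half-sum of the positive roots and $l$ is the length. The contributions of one place are as follows; compare \cite[section 3]{Clo}.
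$$\begin{array}{c|cccccc}
l(w_i)&0&1&1&2&2&3\\ \hline
m_i(w\cdot\lambda)&x_i+y_i&y_i-1&x_i-1&-y_i-3&-x_i-3&-x_i-y_i-4\\
m_i(w\cdot\lambda)+l(w_i)&x_i+y_i&y_i&x_i&-y_i-1&-x_i-1&-x_i-y_i-1
\end{array}$$

\begin{de}
We define ideals of $\OO$ by
$$\fc_w=\prod_\gamma\big(u^{w\cdot\lambda}-1\ :\ u\in H_\gamma\big),\qquad\fc_\lambda=\prod_{-g\leq n(w)\leq0}\fc_w.$$
\end{de}

\begin{coro}\label{small}
Suppose that $s!$ is invertible in $R$.

(a) The set of weights occurring in $\partial M_{gm}(A^r)^{e_\lambda}$ is the union of the intervals $[n(w),n(w)+g-1]$ over those $w$ with $\fc_wR\neq R$.

(b) This motive is without weights $-1$ and $0$ if and only if $\fc_\lambda R=R$.

(c) The ideal $\fc_\lambda$ is non-zero if and only if $x_iy_i\neq0$ for some $i$.

(d) If $g=1$ and $\lambda$ is regular, the interior motive exists with coefficients in $\OO[1/(N\cdot s!)]$.
\end{coro}
\begin{proof}
Every residue characteristic satisfies $\ell\geq x_i+y_i+2$. In this range $L_{e_\lambda}\otimes\kappa$ is simple, and Kostant's formula holds by Polo--Tilouine \cite[2.1]{PT} (see also \cite{UGA}):
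$$H^q(\fn,L_{e_\lambda}\otimes\kappa)=\bigoplus_{l(w)=q}\kappa(w\cdot\lambda).$$
So (a) and (b) follow from theorem \ref{main}.

By Dirichlet's unit theorem, as in \cite[proposition 3.5]{Clo}, $\fc_w=0$ exactly when all the $m_i(w\cdot\lambda)$ are equal. By the table, either all $l(w_i)\leq1$ or all $l(w_i)\geq2$ in that case. If some $x_iy_i$ is non-zero, we get $n(w)\geq1$ or $n(w)\leq-g-1$ respectively, so $\fc_\lambda\neq0$. If all $x_iy_i$ vanish, choose each $w_i$ of length one with $m_i(w\cdot\lambda)=-1$. Then $n(w)=0$ and $\fc_w=0$. This proves (c). In the situation of (d), no $w$ has $n(w)\in\{-1,0\}$.
\end{proof}

Inverting $\fc_\lambda$ and tensoring with $\Q$, we recover \cite[theorem 3.6]{Clo}. Rationally, the choice of the idempotent cutting out $V_\lambda$ does not matter, by \cite{Anc}. The next proposition identifies the lattice which our motive carries in the middle degree.

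\begin{prop}\label{real}
Suppose that $\fc_\lambda\neq0$, and that $s!$ and all the non-zero $\fc_w$ are inverted in $R$. The Betti cohomology of $\Gr_0$ in degree $r+j$ is a submodule of $H^j(S(\C),L_{e_\lambda})$ for $j\leq2g$, and a quotient of $H^j_c(S(\C),L_{e_\lambda})$ for $j\geq2g$. For $j=2g$ it is the interior cohomology
$$H_!^{2g}(S(\C),L_{e_\lambda})=\mathrm{im}\big(H_c^{2g}(S(\C),L_{e_\lambda})\to H^{2g}(S(\C),L_{e_\lambda})\big),$$
torsion included.
\end{prop}
\begin{proof}
The groups \eqref{betti} form the second page of the weight spectral sequence for the cohomology of $\partial h(A^r)^{e_\lambda}$ with coefficients in $\kappa$. The term indexed by $(\mu,p,q)$ has total degree $r+p+q$. The terms with $n\geq1$ form the second page for $C_{\geq1}^\vee$, and the others form the second page for $C_{\leq-2}^\vee$.

By hypothesis, only the $w$ with $\fc_w=0$ contribute. By the previous proof, $p+q\leq2g-1$ in the first case and $p+q\geq2g$ in the second. So the cohomology of $C_{\geq1}^\vee$ lies in degrees $<r+2g$, and that of $C_{\leq-2}^\vee$ lies in degrees $\geq r+2g$. This holds over every $\kappa$, hence over $R$, the realizations being perfect complexes. The two triangles of theorem \ref{wild} conclude.
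\end{proof}

For $g>1$, the ideal $\fc_\lambda$ is a real obstruction.

\begin{prop}
Let $g=2$, $x_1=x_2=x$ and $y_1=y_2=y$. If $x+y$ is large enough, then weights $-1$ and $0$ both occur in $\partial M_{gm}(A^r)^{e_\lambda}$ over $\OO[1/(N\cdot s!)]$, whether or not $\lambda$ is regular.
\end{prop}
\begin{proof}
Let $w=(w_1,w_2)$ have lengths $0$ and $3$, so that $n(w)=-1$. Let $u$ generate one of the groups $H_\gamma$, and put $t=x+y+2$. Since $\sigma_2(u)=\sigma_1(u)^{-1}$, we have $u^{w\cdot\lambda}=\sigma_1(u)^{2t}$. By Schinzel's theorem on primitive divisors \cite{Sch}, for large $t$ there is a prime of $F$ modulo which $u$ has order exactly $2t$. Let $\ell$ be its residue characteristic. As $u$ has norm one, $2t$ divides $\ell-1$ or $\ell+1$. So $\ell>s$, and $\ell>N$ for large $t$. Thus $\fc_wR\neq R$, and corollary \ref{small}(a) applies.
\end{proof}

Finally we fix a prime and let $\lambda$ be arbitrary. Let $R$ be the completion of $\OO$ at a prime above $\ell\nmid N$, and let $T(\lambda)$ be the indecomposable tilting module of $G_\kappa$ of highest weight $\lambda$ \cite[II.E]{Jan}. For one factor $GL_3$ it is, up to a determinant, a summand of a tensor power of the standard representation, because $\ell>3$. By Schur--Weyl duality it is cut out by an idempotent in the group algebra of a symmetric group over $\kappa$, and this idempotent lifts to $R$. Hence there is an admissible $e$ with $L_e\otimes\kappa=T(\lambda)$, up to a power of the multiplier.

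\begin{prop}
(a) Suppose that no $|w\cdot\lambda|$, $w\in\mathfrak S_3^g$, is congruent modulo $\ell$ to an integer in $[-4g,0]$. Then $\partial M_{gm}(A^r)^e$ is without weights $-1$ and $0$. For $g=1$ the hypothesis reads
$$x+1,\ y+1,\ x+y+2\ \not\equiv\ 0,\pm1,\pm2\pmod\ell.$$

(b) If $g=1$ and $x,y\geq3\ell-1$, this hypothesis is also necessary.
\end{prop}
\begin{proof}
(a) By the Casselman--Osborne theorem in characteristic $\ell$ \cite{UGA}, every weight $\mu$ of $H^q(\fn,T(\lambda))$ is congruent modulo $\ell$ to some $w\cdot\lambda$. If weight $-1$ or $0$ occurred, theorem \ref{main} would give such a $\mu$ with $-4g\leq|\mu|\leq0$, since $0\leq q\leq3g$.

(b) We restrict to $SL_3$ and write $\lambda=(\ell-1)\rho+\nu+\ell\lambda'$, with $\nu$ restricted. Both coordinates of $\lambda'$ are at least $2$. By \cite[II.E.8, II.E.9]{Jan}, $T(\lambda)=T_0\otimes T(\lambda')^{(1)}$, where $(1)$ is the Frobenius twist and $T_0=T((\ell-1)\rho+\nu)$. Both $T_0$ and $T(\lambda)$ are injective over the restricted enveloping algebra of $\fn$.

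The character of $T_0$ is therefore the product of $e^{-(\ell-1)\rho}\,\mathrm{ch}(T_0^{\fn})$ and of the Steinberg character. So the first factor is invariant under the Weyl group, and it contains $e^\nu$. On the weights of $T(\lambda')$, the function $|\cdot|$ takes every integer value in $[-4,4]$. Hence $H^0(\fn,T(\lambda))$ has weights $\mu$ with
$$|\mu|=2\ell-2+|w\nu|+\ell t,\qquad\text{for all }w\in\mathfrak S_3\text{ and }-4\leq t\leq4.$$

If the hypothesis fails, some $|w\nu|$ equals $\epsilon+\ell t'$ with $\epsilon\in\{0,1,2\}$ and $-2\leq t'\leq1$. If $\epsilon\neq0$, take $t=-2-t'$. Then $|\mu|=\epsilon-2\in\{-1,0\}$, and this weight occurs by theorem \ref{main}. If $\epsilon=0$, take $t=-1-t'$, so that $|\mu|=\ell-2$. By injectivity, Hochschild's exact sequence \cite[I.9.19]{Jan} gives
$$H^1(\fn,T(\lambda))=H^0(\fn,T(\lambda))\otimes(\fn^\vee)^{(1)}.$$
This space has the weight $\mu-\ell\alpha$ for a simple root $\alpha$, and $|\mu-\ell\alpha|+1=-1$. So weight $-1$ occurs.
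\end{proof}

\section{The motive of an automorphic form}

Let $R$ be the completion of $\OO$ at a prime above $\ell\nmid N$, and keep the hypotheses of proposition \ref{real}. For a fixed $\lambda$ which is regular at one place, they exclude an explicit finite set of primes.

A Hecke correspondence at a prime $p\nmid N\ell$ consists of two finite \'etale maps $S'\to S$ and of an $\OO_E$-linear quasi-isogeny of $p$-power degree between the two pull-backs of $A$. By proposition \ref{dec}, $[p]^*$ is invertible on $h(A/S)$. So the quasi-isogeny acts on relative motives, and it commutes with $e_\lambda$. The correspondence therefore acts compatibly on $M_{gm}(A^r)^{e_\lambda}$ and $M^c_{gm}(A^r)^{e_\lambda}$. By theorem \ref{wild} it acts on the Chow motive $\Gr_0$.

Let $\mathbb T$ be the $R$-algebra generated by these operators on the Betti cohomology of $\Gr_0$. It is finite over $R$, and it is commutative by proposition \ref{real}. As $R$ is complete, each maximal ideal $\mathfrak m$ of $\mathbb T$ determines an idempotent $e_{\mathfrak m}$. Following the rational construction of \cite{Wil14,Clo}, we pass to Grothendieck motives, here taken modulo homological equivalence with coefficients in $R$.

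\begin{de}
The motive $\mathcal W(\mathfrak m)$ is the direct factor cut out by $e_{\mathfrak m}$ in the Grothendieck motive underlying $\Gr_0$.
\end{de}

\begin{theo}
The Betti realization of $\mathcal W(\mathfrak m)$ in degree $r+2g$ is the Hecke module $H_!^{2g}(S(\C),L_{e_\lambda})_{\mathfrak m}$.
\end{theo}
\begin{proof}
The isomorphism of proposition \ref{real} is Hecke-equivariant, and $e_{\mathfrak m}$ is the projector onto the localization at $\mathfrak m$.
\end{proof}

\end{document}
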